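\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\MinCostCSP}{\textsc{MinCostCSP}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Round}{\mathrm{Round}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vc}{\operatorname{vc}}
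\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}

\title{Optimal Approximation Ratios for Minimum Cost CSPs\\ with Clauses and Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeHaan, Huang and Lee gave a $|D|$-approximation for the minimum cost constraint satisfaction problem $\MinCostCSP(\Gamma)$ whenever the language $\Gamma$, over a domain $D$, is preserved by the dual discriminator. We improve the ratio to $2-2/\chi(\Gamma)$, where $\chi(\Gamma)\in[2,\infty]$ is given by the fractional chromatic number of a graph on pairs of labels. Under the Unique Games Conjecture, this ratio is optimal for each such $\Gamma$. We derive it from a general theorem on languages generated by clauses of any width and partial permutations. For every such language with a conservative near-unanimity polymorphism, a single LP rounding algorithm attains the best possible constant ratio whenever there is one. As an application, the optimal ratio of a language containing all permutation relations is $1$, $2$ or $\infty$. In contrast, we exhibit languages with a conservative majority polymorphism whose optimal ratio is $2^{|D|-1}$.
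\end{abstract}

\section{Introduction}

A constraint satisfaction problem (CSP) asks for an assignment of labels from a finite domain $D$ to a set of variables, subject to constraints drawn from a fixed language $\Gamma$. In the minimum cost version, $\MinCostCSP(\Gamma)$, each variable charges a nonnegative cost for each label, and we look for a cheapest assignment that satisfies all constraints. Vertex cover, its hypergraph versions, minimum cut and weighted Min-Ones 2-SAT are all of this form. For maximum CSPs, Raghavendra~\cite{Rag08} identified the optimal approximation ratio of every language under the Unique Games Conjecture (UGC)~\cite{Kho02}. We seek ratios of the same precision for $\MinCostCSP$.

The algebraic study of this question was taken up by DeHaan, Huang and Lee~\cite{DHL25}. They proved that, unless P $=$ NP, a constant ratio requires a conservative near-unanimity (NU) polymorphism. They also gave a $|D|$-approximation for languages preserved by the dual discriminator. From these two results they deduced that a language containing all permutation relations is either $|D|$-approximable or hard to approximate within every constant.

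\paragraph{Our contribution}
Infinite costs can forbid labels, so \emph{we assume throughout that $\Gamma$ contains all unary relations}. In particular, all polymorphisms are conservative. Let $T_\Gamma$ be the graph whose vertices are the ordered pairs of distinct labels, in which $(a,b)$ and $(a',b')$ are adjacent if $\Gamma$ pp-defines the relation
\[
\bigl(\{a,b\}\times\{a',b'\}\bigr)\setminus\{(b,b')\}.
\]
Put $\chi(\Gamma)=\infty$ if $T_\Gamma$ has a loop. Otherwise put $\chi(\Gamma)=\max\{2,\chi_f(T_\Gamma)\}$, where $\chi_f$ is the fractional chromatic number. Our first result replaces the ratio $|D|$ by the optimal one, which never exceeds $2$.

\begin{theorem}\label{thm:dd}
If $\Gamma$ is preserved by the dual discriminator, then $\MinCostCSP(\Gamma)$ has a deterministic polynomial-time approximation algorithm with ratio
\[
2-\frac{2}{\chi(\Gamma)}.
\]
Assuming UGC, every constant ratio $\alpha$ with $1\le\alpha<2-2/\chi(\Gamma)$ is NP-hard to achieve. Every rational number in $[1,2]$ is the value of $2-2/\chi(\Gamma)$ for some such language.
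\end{theorem}

This is a special case of a theorem that allows constraints of any arity. A \emph{clause} is a constraint $x_1\in S_1\vee\dots\vee x_k\in S_k$, where each $x_i$ ranges over a prescribed subset of $D$. We call $\Gamma$ \emph{clausal} if, up to pp-definability, it consists of clauses, partial permutations and unary relations. The class contains all languages preserved by the dual discriminator and, by Post's classification~\cite{Pos41}, all Boolean languages with an NU polymorphism. It also captures vertex cover in $k$-partite $k$-uniform hypergraphs with a given partition. No monotonicity is required of the clauses or the costs. Definition~\ref{def:tau} attaches to $\Gamma$ a \emph{threshold ratio} $\tau(\Gamma)\in[1,\infty]$, the worst-case loss of rounding with one threshold for each kind of literal.

\begin{theorem}\label{thm:clausal}
Let $\Gamma$ be a clausal language with an NU polymorphism. If $\tau(\Gamma)<\infty$, then $\MinCostCSP(\Gamma)$ has a deterministic polynomial-time $\tau(\Gamma)$-approximation. Assuming UGC, every constant ratio $\alpha$ with $1\le\alpha<\tau(\Gamma)$ is NP-hard to achieve, whether or not $\tau(\Gamma)$ is finite.
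\end{theorem}

Languages without an NU polymorphism are covered by the hardness result of~\cite{DHL25}, so this identifies the optimal ratio of every clausal language. In particular, the dichotomy for languages with all permutation relations becomes a tight trichotomy.

\begin{theorem}\label{thm:perm}
Suppose that $\Gamma$ contains all permutation relations over $D$.
\begin{enumerate}
\item[(a)] If each relation of $\Gamma$ is a conjunction of unary and permutation constraints, then $\MinCostCSP(\Gamma)$ can be solved exactly in polynomial time.
\item[(b)] If $\Gamma$ is not of this form but has an NU polymorphism, then the problem is $2$-approximable. Assuming UGC, every smaller constant ratio is NP-hard to achieve.
\item[(c)] If $\Gamma$ has no NU polymorphism, then there is no constant-factor approximation unless P $=$ NP~\cite{DHL25}.
\end{enumerate}
\end{theorem}

Finally, neither the bound $2$ nor the bound $|D|$ extends from the dual discriminator to other majority operations, even among languages that do have a constant-factor approximation.

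\begin{theorem}\label{thm:majority}
Over every domain with $|D|\ge2$ there is a language with a conservative majority polymorphism whose $\MinCostCSP$ is $2^{|D|-1}$-approximable and, assuming UGC, NP-hard to approximate within any smaller constant.
\end{theorem}

We do not determine the optimal ratio for all non-clausal languages. Also, for a general clausal language our description of $\tau(\Gamma)$ is variational, and we give no procedure for computing its value.

\paragraph{Related work}
Khanna et al.~\cite{KSTW01} classified the approximability of Boolean languages. Takhanov~\cite{Tak10} classified exact solvability over all domains, and $T_\Gamma$ is a variant of the graph on pairs of labels used in his work. Kozik and \v{Z}ivn\'y~\cite{KZ26} recently characterized the languages with a conservative majority polymorphism that admit some constant ratio. Theorem~\ref{thm:majority} shows that the constant in their theorem has to be exponential in $|D|$. Hell et al.~\cite{HMNR26} give a $|D|$-approximation for graphs with a min ordering. A proof of UGC has been announced~\cite{OAI26}; we keep the assumption visible in our statements.

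The closest precedent for Theorem~\ref{thm:clausal} is the work of Kumar, Manokaran, Tulsiani and Vishnoi~\cite{KMTV11} on monotone covering and packing problems. We follow their plan of searching through a family of roundings and turning a bad input for that family into a long code reduction. Their discretization of the LP solution and their completeness proof both rely on a label that can never violate a constraint. Our languages need not have such a label. In the algorithm we instead search over thresholds and break ties with an arbitrary solution. In the reduction we interpolate between an integral and a fractional solution along a graph of bounded degree, and then round with thresholds extracted from the NU polymorphism.

Rounding vertex cover with the help of a coloring goes back to Hochbaum~\cite{Hoc83}, and Singh~\cite{Sin19} proved that the vertex cover LP of a graph $G$ has integrality gap $2-2/\chi_f(G)$. Our evaluation of $\tau(\Gamma)$ for the dual discriminator extends his formula. Correlated random thresholds were used by Lov\'asz~\cite{Lov75} for $k$-partite hypergraphs; see~\cite{GSS15} for the matching hardness result.

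\paragraph{Organization of the paper}
Section~\ref{sec:prelim} defines clausal languages and the threshold ratio. The two halves of Theorem~\ref{thm:clausal} are proved in Sections~\ref{sec:algo} and~\ref{sec:hard}. Section~\ref{sec:app} derives Theorems~\ref{thm:dd} and~\ref{thm:perm}, and Section~\ref{sec:majority} proves Theorem~\ref{thm:majority}.

\section{Preliminaries}\label{sec:prelim}

\subsection{MinCostCSP and polymorphisms}

A \emph{language} $\Gamma$ is a finite set of relations over $D$. An instance $I$ of $\MinCostCSP(\Gamma)$ has a set $V$ of variables, constraints that apply relations of $\Gamma$ to tuples of variables, and a function $\cost:V\times D\to\mathbb{Q}_{\ge0}\cup\{\infty\}$. A \emph{solution} is a map $s:V\to D$ satisfying all constraints. Its cost is $\cost(s)=\sum_v\cost(v,s(v))$, and $\Opt(I)$ is the least cost of a solution. We treat infinite costs as unary constraints, so all costs will be finite.

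An operation $f:D^m\to D$ is a \emph{polymorphism} of $\Gamma$, or \emph{preserves} $\Gamma$, if applying $f$ coordinatewise to $m$ tuples of any relation in $\Gamma$ gives a tuple of that relation. Since $\Gamma$ contains the unary relations, such an $f$ is \emph{conservative}: it always returns one of its arguments. It is an \emph{NU operation} if $m\ge3$ and it returns $a$ whenever at least $m-1$ arguments equal $a$. A \emph{majority} operation is a ternary NU operation. The \emph{dual discriminator} $d$ is the majority operation that returns its first argument on triples of distinct labels.

\begin{theorem}[\cite{JCC98}]\label{thm:nu}
If $\Gamma$ has an NU polymorphism, then a solution of any satisfiable instance can be found in polynomial time. A relation preserved by a majority operation is the conjunction of its projections onto at most two coordinates.
\end{theorem}

We say that $\Gamma$ \emph{pp-defines} a relation if the relation can be written using relations of $\Gamma$, equality, conjunction and existential quantification. Such a relation is preserved by all polymorphisms of $\Gamma$. If $\Gamma$ pp-defines every relation of a language $\Gamma'$, then $\MinCostCSP(\Gamma')$ reduces to $\MinCostCSP(\Gamma)$ with no change in cost. Indeed, we substitute the definitions, give zero costs to the quantified variables, and merge variables that are constrained to be equal, adding their costs.

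\subsection{Clausal languages and the threshold ratio}

\begin{definition}
A \emph{literal} is a pair $\lambda=(A,S)$ with $\varnothing\ne S\subsetneq A\subseteq D$. A \emph{clause} is a tuple of $k\ge2$ literals $\lambda_i=(A_i,S_i)$, identified with the relation
\[
\{a\in A_1\times\dots\times A_k \mid a_i\in S_i\text{ for some }i\}.
\]
A \emph{partial permutation} is a relation $\{(a,\sigma(a))\mid a\in A\}$ with $A\subseteq D$ and $\sigma:A\to D$ injective. It is a \emph{permutation relation} if $A=D$. A language $\Gamma$ is \emph{clausal} if there is a language $\Gamma'$ of clauses, partial permutations and unary relations such that $\Gamma$ and $\Gamma'$ pp-define each other.
\end{definition}

Let $\Gamma$ be any language with an NU polymorphism $f$, of arity $m$. We write $\K$ for the set of all clauses that $\Gamma$ pp-defines, and $\Lambda$ for the set of literals occurring in them. Every clause in $\K$ has fewer than $m$ literals, so $\K$ is finite. Otherwise, take a falsifying tuple and form $m$ satisfying tuples from it, each by changing a different coordinate. Then $f$ maps these back to the falsifying tuple.

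The set of \emph{threshold vectors} of $\Gamma$ is
\[
\Theta=\Bigl\{\theta\in[0,1]^\Lambda \Bigm| \theta_{\lambda_1}+\dots+\theta_{\lambda_k}\le1\text{ for all }(\lambda_1,\dots,\lambda_k)\in\K\Bigr\}.
\]
Let $\Delta(A)$ be the set of probability distributions on $A$. A threshold vector forces each literal whose probability exceeds its threshold. For $p\in\Delta(A)$, the labels that remain available are
\[
F_\theta(A,p)=\{a\in\supp p \mid a\in S\text{ for all }(A,S)\in\Lambda\text{ with }p(S)>\theta_{(A,S)}\}.
\]

\begin{definition}\label{def:tau}
A \emph{profile} $P$ is a finite list of triples $(A_j,p_j,c_j)$, where $A_j\subseteq D$, $p_j\in\Delta(A_j)$ is rational and $c_j:A_j\to\mathbb{Q}_{\ge0}$. With $\min\varnothing=\infty$, put
\[
\Frac(P)=\sum_j\langle c_j,p_j\rangle,
\qquad
\Round(P)=\min_{\theta\in\Theta}\ \sum_j\ \min_{a\in F_\theta(A_j,p_j)}c_j(a).
\]
The \emph{threshold ratio} $\tau(\Gamma)$ is the least $t\ge1$ such that $\Round(P)\le t\cdot\Frac(P)$ for every profile $P$, or $\infty$ if there is no such $t$.
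\end{definition}

The minimum over $\theta$ exists because the sum takes only finitely many values. Note that a profile has no constraints: the language enters only through $\Lambda$ and the polytope $\Theta$.

\begin{example}
Over $D=\{0,1,2\}$, take the two clauses $x\ne0\vee y\ne0$ and $x\ne1\vee y\ne1$. They are preserved by the majority operation that returns $2$ on distinct triples. Both literals have threshold at most $1/2$, so for $p=(\frac12-\eta,\frac12-\eta,2\eta)$ only the label $2$ can remain available. Charging only for this label and letting $\eta\to0$ shows that $\tau=\infty$. The conjunction of the two clauses is the hard relation $P_H$ of~\cite{DHL25}.
\end{example}

\begin{observation}\label{obs:coupling}
If $p_i\in\Delta(A_i)$, $S_i\subseteq A_i$ and $\sum_ip_i(S_i)\ge1$, then there is a coupling $(a_1,\dots,a_k)$ of the $p_i$ in which $a_i\in S_i$ always holds for some $i$.
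\end{observation}
\begin{proof}
Lay arcs of lengths $p_i(S_i)$ end to end around a circle of length $1$, so that they cover it. Choose a uniform point. Sample $a_i$ from $p_i$ conditioned on $S_i$ if the point is in the $i$th arc, and conditioned on $A_i\setminus S_i$ otherwise.
\end{proof}

\section{An algorithm for clausal languages}\label{sec:algo}

In this section $\Gamma$ is clausal and has an NU polymorphism. By Theorem~\ref{thm:nu}, we may assume that the input is satisfiable.

\subsection{Reducing to normal instances}

An instance is \emph{normal} if each variable $v$ has a nonempty list $A_v$ of allowed labels, with costs $c_v:A_v\to\mathbb{Q}_{\ge0}$, and every other constraint applies a clause $((A_1,S_1),\dots,(A_k,S_k))\in\K$ to variables $v_1,\dots,v_k$ with $A_{v_i}=A_i$. These variables need not be distinct.

\begin{lemma}\label{lem:normal}
A satisfiable instance can be transformed in polynomial time into a normal instance with the same optimum. A solution of the new instance yields, in polynomial time, a solution of the old one with the same cost.
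\end{lemma}
\begin{proof}
After substituting pp-definitions, every constraint is unary, a partial permutation or a clause. During the proof we allow literals $(A,S)$ with $S=\varnothing$ or $S=A$.

We first remove the partial permutations one at a time. Consider a constraint $v=\sigma(u)$ with $\sigma:A\to D$. If $u=v$, it is a unary constraint. Otherwise replace it by the constraint $u\in A$, add $\cost(v,\sigma(a))$ to $\cost(u,a)$ for $a\in A$, substitute $\sigma(u)$ for $v$ everywhere, and delete $v$. Under this substitution unary constraints remain unary, partial permutations remain partial permutations, and a literal $(A',S')$ becomes $(\sigma^{-1}(A'),\sigma^{-1}(S'))$.

Now let $A_v$ be the intersection of the unary constraints on $v$ and the first components of the literals applied to $v$. Repeat the following steps until nothing changes.
\begin{itemize}
\item Replace each literal $(A,S)$ applied to $v$ by $(A_v,S\cap A_v)$.
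\item Discard clauses with an identically true literal, and delete identically false literals.
\item If a clause has only one literal left, discard it and shrink the list of its variable accordingly.
\end{itemize}
These steps preserve the set of solutions, so no list or clause becomes empty. Every relation that we create is pp-definable from $\Gamma$, so the remaining clauses belong to $\K$.
\end{proof}

\subsection{Rounding by thresholds}

For a normal instance $I$, let $\LP(I)\le\Opt(I)$ be the value of the relaxation
\[
\text{minimize }\sum_v\langle c_v,p_v\rangle
\quad\text{subject to}\quad
p_v\in\Delta(A_v)\text{ for all }v,\qquad
\sum_ip_{v_i}(S_i)\ge1\text{ for all clauses of }I.
\]
Given a threshold vector, every clause has a forced literal unless all of its literals lie exactly at their thresholds. Algorithm~\ref{alg:round} uses an arbitrary solution $s$ to resolve these ties. The cost of $s$ does not affect the guarantee.

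\begin{algorithm}
\caption{Threshold rounding for a normal instance $I$}\label{alg:round}
\begin{algorithmic}[1]
\State Compute an optimal rational LP solution $p$ and any solution $s$ of $I$.
\For{each $\lambda=(A,S)\in\Lambda$}
\State Sort the variables with list $A$ in decreasing lexicographic order of $\bigl(p_v(S),\mathbf{1}[s(v)\in S]\bigr)$.
\EndFor
\For{each way of choosing a prefix $V_\lambda$ of every sorted sequence}
\State $F_v\gets\{a\in\supp p_v\cup\{s(v)\}\mid a\in S\text{ whenever }v\in V_{(A_v,S)}\}$ for each $v$.
\If{all $F_v$ are nonempty}
\State Give each $v$ a cheapest label of $F_v$, and record the result if it is a solution.
\EndIf
\EndFor
\State \Return a cheapest recorded solution.
\end{algorithmic}
\end{algorithm}

With $n$ variables there are at most $(n+1)^{|\Lambda|}$ choices of prefixes, so the running time is polynomial for fixed $\Gamma$.

\begin{theorem}\label{thm:algo}
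If $\tau(\Gamma)<\infty$, then Algorithm~\ref{alg:round} returns a solution of cost at most $\tau(\Gamma)\cdot\LP(I)$.
\end{theorem}
\begin{proof}
Write $\mathbf{1}_a$ for the point mass at $a$, and put $p^\eta_v=(1-\eta)p_v+\eta\mathbf{1}_{s(v)}$. Take $\eta_0\in(0,1)$ so small that, for every $0<\eta<\eta_0$ and every literal, the numbers $p^\eta_v(S)$ compare exactly as the sorting keys do. Choose a set $Y$ of $M>n|\Lambda|$ rationals in $(0,\eta_0)$. Let $P$ be the profile of all triples $(A_v,p_v^\eta,c_v)$ with $v\in V$ and $\eta\in Y$. Then
\[
\Round(P)\le\tau(\Gamma)\cdot\Frac(P)\le\tau(\Gamma)\cdot M\bigl(\LP(I)+\eta_0\cost(s)\bigr).
\]
Let $\theta$ attain $\Round(P)$. For each $\eta\in Y$, the sets $F_\theta(A_v,p_v^\eta)$ are nonempty, and they are the sets $F_v$ of one iteration of the algorithm. Let $s_\eta$ be the assignment formed in that iteration. We have $\sum_{\eta\in Y}\cost(s_\eta)=\Round(P)$.

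Call $\eta$ \emph{exceptional} if $p_v^\eta(S)=\theta_{(A_v,S)}$ for some $v$ and some $(A_v,S)\in\Lambda$ with $p_v(S)\ne\mathbf{1}[s(v)\in S]$. Each such equation has at most one root in $\eta$, so at most $n|\Lambda|$ values are exceptional.

We claim that $s_\eta$ is a solution if $\eta$ is not exceptional. For any clause of $I$,
\[
\sum_ip^\eta_{v_i}(S_i)\ \ge\ 1\ \ge\ \sum_i\theta_{\lambda_i}.
\]
If $p^\eta_{v_i}(S_i)>\theta_{\lambda_i}$ for some $i$, then $s_\eta(v_i)\in S_i$. Otherwise $p^\eta_{v_i}(S_i)=\theta_{\lambda_i}$ for all $i$, and hence $p_{v_i}(S_i)=\mathbf{1}[s(v_i)\in S_i]$ for all $i$. Since $s$ satisfies the clause, some $i$ then has $p^\eta_{v_i}(S_i)=1$. As $s_\eta(v_i)\in\supp p^\eta_{v_i}$, the clause is again satisfied.

The algorithm therefore returns a solution of cost at most
\[
\frac{\Round(P)}{M-n|\Lambda|}\le\frac{M}{M-n|\Lambda|}\cdot\tau(\Gamma)\bigl(\LP(I)+\eta_0\cost(s)\bigr).
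\]
The output depends on neither $M$ nor $\eta_0$, so we may let $M\to\infty$ and $\eta_0\to0$.
\end{proof}

\section{The threshold ratio as a lower bound}\label{sec:hard}

We now prove the hardness half of Theorem~\ref{thm:clausal}. It holds whether or not the language is clausal.

\begin{theorem}\label{thm:hard}
Let $\Gamma$ have an NU polymorphism and let $1\le\alpha<\tau(\Gamma)$. Assuming UGC, it is NP-hard to approximate $\MinCostCSP(\Gamma)$ within a factor of $\alpha$.
\end{theorem}

\subsection{Unique games and influences}

A \emph{unique game} is a multigraph with edge set $E$ in which each edge $e=(u,w)$ carries a permutation $\pi_e$ of $[r]$. A labeling $\ell$ of the vertices by $[r]$ satisfies $e$ if $\ell(u)=\pi_e(\ell(w))$. The \emph{value} is the largest fraction of edges satisfied by a labeling. UGC asserts that for all $\epsilon,\delta>0$ there is an $r$ for which it is NP-hard to distinguish value at least $1-\epsilon$ from value at most $\delta$. We need a version whose degree bound does not depend on $\epsilon$. It follows from two standard transformations.

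\begin{lemma}\label{lem:ug}
Assume UGC. For every $\delta>0$ there is a $B\ge2$ such that the following holds for every $\epsilon>0$ and a suitable $r$. On bipartite unique games of maximum degree at most $B$, it is NP-hard to distinguish value at least $1-\epsilon$ from value at most $\delta$.
\end{lemma}
\begin{proof}
Start with the gap $1-\epsilon_0$ versus $1/2$, and apply the expander replacement of Papadimitriou and Yannakakis (see~\cite[Section~4]{Din07}). Each vertex becomes a cloud with one copy for each incident edge. Within a cloud, the copies are joined by identity constraints along an expander of constant degree. Completeness does not decrease, and the number of edges grows by a constant factor.

Suppose that a labeling of the new game violates $x$ edges. Give each old vertex the most frequent label in its cloud. Every other label occupies at most half of the cloud, so by expansion only $O(x)$ copies disagree with their old vertex. Thus $O(x)$ old edges are violated, and the soundness of the new game is $1-\Omega(1)$. Subdivide each edge, putting an identity constraint on one half. The game is now bipartite, has degree at most $B_0$, and has gap $1-\epsilon_0$ versus $1-c$, for absolute constants $B_0$ and $c>0$.

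By Rao's theorem~\cite{Rao11}, the $t$-fold parallel repetition of a projection game of value at most $1-c$ has value at most $\exp(-\Omega(c^2t))$, regardless of the alphabet size. Choose $t=t(\delta)$ to make this at most $\delta$. The repeated game is unique, has degree at most $B=B_0^t$, and has completeness at least $1-t\epsilon_0$. It remains to take $\epsilon_0\le\epsilon/t$.
\end{proof}

For a function $G$ on a product probability space $\Omega^r$, with Efron--Stein decomposition $G=\sum_{T\subseteq[r]}G_T$, put $\Inf_b^{\le M}(G)=\sum_{T\ni b,\,|T|\le M}\|G_T\|_2^2$. This quantity is convex in $G$. If $G$ takes values in $[0,1]$, then it is at most $1$, and its sum over $b\in[r]$ is at most $M$.

Call a distribution on a finite set $\Omega_1\times\dots\times\Omega_k$ \emph{connected} if, for every partition of the coordinates into two nonempty parts, its support is a connected bipartite graph between its two projections. We use the following qualitative form of Mossel's bound.

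\begin{theorem}[{\cite[Theorem~1.14, Proposition~1.15 and Lemma~2.9]{Mos10}}]\label{thm:mossel}
For every connected distribution $\mu$ and every $\zeta>0$ there are $\kappa>0$ and $M$ such that the following holds for all $r$. Let $G_i:\Omega_i^r\to[0,1]$, where $\Omega_i$ carries the $i$th marginal of $\mu$. If $\E G_i\ge\zeta$ and $\Inf_b^{\le M}(G_i)\le\kappa$ for all $i$ and $b$, then
\[
\E_{(y^1,\dots,y^k)\sim\mu^{\otimes r}}\ \prod_{i=1}^kG_i(y^i)>0.
\]
\end{theorem}

\subsection{Thresholds from an NU polymorphism}

The next lemma gives a single threshold vector that leaves a label available for every distribution. Its entries are positive, so a distribution close to a point mass can be rounded to that point.

\begin{lemma}\label{lem:thresholds}
If $\Gamma$ has an NU polymorphism, then there is a $\theta^*\in\Theta\cap(0,1)^\Lambda$ such that $F_{\theta^*}(A,p)\ne\varnothing$ for all $A\subseteq D$ and $p\in\Delta(A)$.
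\end{lemma}
\begin{proof}
Let $f$ be an NU polymorphism of arity $m$. For $\lambda=(A,S)\in\Lambda$, call a set $Z\subseteq[m]$ \emph{$\lambda$-winning} if $f(x)\in S$ for every $x\in A^m$ whose entries indexed by $Z$ lie in $S$. Supersets of winning sets are winning, and the following properties hold.
\begin{enumerate}
\item[(i)] No set of size at most $1$ is winning. To see this, put a label of $S$ on the set and one fixed label of $A\setminus S$ everywhere else.
\item[(ii)] If $(\lambda_1,\dots,\lambda_k)\in\K$ and $Z_1\cup\dots\cup Z_k=[m]$, then some $Z_i$ is $\lambda_i$-winning. Otherwise the $k$ counterexamples are the rows of a matrix whose columns satisfy the clause, while applying $f$ to the rows gives a falsifying tuple.
\item[(iii)] Every set of size $m-1$ is $\lambda$-winning. Apply (ii) to a clause containing $\lambda$, giving this set to one occurrence of $\lambda$ and its complement to all other positions, and use (i).
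\end{enumerate}

Let $h_\lambda(t)$ be the probability that $Z$ is $\lambda$-winning when each element belongs to $Z$ independently with probability $t$. This function is increasing. By (i) and (iii), $h_\lambda(t)=O(t^2)$ and $1-h_\lambda(1-t)=O(t^2)$ as $t\to0$. Also, winning depends on at least two coordinates. The Moore--Shannon inequality~\cite{MS56} therefore gives
\[
t(1-t)h_\lambda'(t)>h_\lambda(t)\bigl(1-h_\lambda(t)\bigr)\qquad(0<t<1).
\]
(This is the Poincar\'e inequality combined with Russo's formula. Equality would require a Boolean function of degree at most one.) Hence $h_\lambda'>1$ at each fixed point in $(0,1)$. It follows that there is exactly one such fixed point, which we call $\theta^*_\lambda$. The iterates of $h_\lambda$ tend to $0$ from any point below $\theta_\lambda^*$, and to $1$ from any point above it.

Let $(\lambda_1,\dots,\lambda_k)\in\K$, and let $t_i\in[0,1]$ satisfy $\sum_it_i\ge1$. Applying Observation~\ref{obs:coupling} independently to each element of $[m]$, we can couple random sets $Z_i$ of densities $t_i$ so that they always cover $[m]$. By (ii), $\sum_ih_{\lambda_i}(t_i)\ge1$. If $\sum_i\theta^*_{\lambda_i}>1$, we could start with $t_i<\theta^*_{\lambda_i}$ for all $i$ and iterate this implication, although all iterates tend to $0$. Thus $\theta^*\in\Theta$.

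Finally, let $p^{(0)}=p$, and let $p^{(n+1)}$ be the distribution of $f$ applied to $m$ independent samples from $p^{(n)}$. Since $f$ is conservative, $\supp p^{(n)}\subseteq\supp p$. For $\lambda=(A,S)\in\Lambda$ we have $p^{(n+1)}(S)\ge h_\lambda(p^{(n)}(S))$, so $p(S)>\theta^*_\lambda$ implies $p^{(n)}(S)\to1$. Therefore the mass of $F_{\theta^*}(A,p)$ under $p^{(n)}$ tends to $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Fix a profile $P=((A_j,p_j,c_j))_j$ with $\Round(P)>\alpha\cdot\Frac(P)$. For each $(A,S)\in\Lambda$, add a triple $(A,\mathbf{1}_a,0)$ with $a\in A\setminus S$. These \emph{dummy} triples leave $\Frac(P)$ unchanged and cannot decrease $\Round(P)$. By Lemma~\ref{lem:thresholds}, $\Round(P)$ is finite. Write $\Omega_j=\supp p_j$ and $C=\sum_j\max c_j$, and let $N$ be the number of pairs $(j,S)$ with $(A_j,S)\in\Lambda$.

A \emph{pattern} consists of a clause $(\lambda_1,\dots,\lambda_k)\in\K$ and indices $j_1,\dots,j_k$ such that $\lambda_i=(A_{j_i},S_i)$ and $\sum_ip_{j_i}(S_i)>1$. There are finitely many patterns, so we can fix $\gamma>0$ such that each of these sums exceeds $1+\gamma$.

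\begin{claim}\label{claim:connected}
For every pattern there is a connected coupling $\mu$ of $p_{j_1},\dots,p_{j_k}$ supported on tuples that satisfy the clause.
\end{claim}
\begin{proof}
Let $Q$ be the set of satisfying tuples in $\prod_i\Omega_{j_i}$. Let $\nu$ be uniform on $Q$, with marginals $\nu_i$. For small $\xi>0$, the vectors $p_i'=(p_{j_i}-\xi\nu_i)/(1-\xi)$ are distributions with $\sum_ip_i'(S_i)\ge1$. Observation~\ref{obs:coupling} gives a coupling $\mu'$ of them supported in $Q$. Then $\mu=\xi\nu+(1-\xi)\mu'$ has the required marginals, and its support is $Q$.

In any partition of the coordinates, one part contains an index $i$ with $\Omega_{j_i}\cap S_i\ne\varnothing$. A tuple on that part which satisfies the $i$th literal is adjacent to every tuple on the other part. Hence $\mu$ is connected.
\end{proof}

\paragraph{Parameters}
We choose constants in the following order.
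\begin{enumerate}
\item An integer $L$ with $(1+\gamma)^{-L}<\theta^*_\lambda$ for all $\lambda\in\Lambda$, where $\theta^*$ comes from Lemma~\ref{lem:thresholds}.
\item A number $0<\zeta<1/(|\Lambda|+1)$ with $(1-\zeta)(1-|\Lambda|\zeta)\Round(P)>\alpha\cdot\Frac(P)$.
\item Numbers $\kappa$ and $M$ for which Theorem~\ref{thm:mossel} holds for $\zeta$ and for all the couplings in Claim~\ref{claim:connected}.
\item A number $\delta>0$ with $4MN\delta/\kappa^2\le\zeta$, and the corresponding $B$ from Lemma~\ref{lem:ug}.
\item A number $\epsilon>0$ with
\begin{equation}\label{eq:gap}
(1-\zeta)(1-|\Lambda|\zeta)\Round(P)>\alpha\bigl(\Frac(P)+2\epsilon B^{2L+1}C\bigr),
\end{equation}
and the corresponding $r$ from Lemma~\ref{lem:ug}.
\end{enumerate}

\paragraph{The reduction}
Take a unique game from Lemma~\ref{lem:ug}, with sides $U$ and $W$ and no isolated vertices. Give each vertex $v$ the weight $\omega(v)=\deg(v)/|E|$, so that each side has total weight $1$. For an edge $e$ and a string $y$ of length $r$, let $e(y)$ be the string with $e(y)_{\pi_e(b)}=y_b$ for all $b\in[r]$.

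The instance $I$ has a variable $(u,j,x)$ for each $u\in U$, each index $j$ and each $x\in\Omega_j^r$. Its list is $\Omega_j$, and a label $a$ costs
\[
\omega(u)\cdot p_j^{\otimes r}(x)\cdot c_j(a).
\]
To generate a constraint, choose a pattern, a vertex $w\in W$, and edges $e_i=(u_i,w)$ for $i\in[k]$, with repetitions allowed. Choose also strings $y^i\in\Omega_{j_i}^r$ such that $(y^1_b,\dots,y^k_b)$ satisfies the clause of the pattern for every $b\in[r]$. Apply that clause to the variables $(u_i,j_i,e_i(y^i))$. We include the constraints obtained from all such choices.

This takes polynomial time, and all relations used are pp-definable from $\Gamma$. By~\eqref{eq:gap}, the next two claims complete the proof.

\begin{claim}[Completeness]
If the game has value at least $1-\epsilon$, then $\Opt(I)\le\Frac(P)+2\epsilon B^{2L+1}C$.
\end{claim}
\begin{proof}
Let $\ell$ violate at most $\epsilon|E|$ edges. Let $\dist(u)$ be the distance from $u$ to the set of endpoints of violated edges, possibly $\infty$. Put
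\[
t_u=(1+\gamma)^{-\min\{L,\lfloor\dist(u)/2\rfloor\}},
\qquad
q_{(u,j,x)}=(1-t_u)\mathbf{1}_{x_{\ell(u)}}+t_up_j.
\]
Consider a constraint generated at $w$, and let $q_1,\dots,q_k$ be the distributions of its variables. We show that
\begin{equation}\label{eq:strict}
\sum_iq_i(S_i)>1.
\end{equation}
If $w$ lies on a violated edge, then $t_{u_i}=1$ and $q_i=p_{j_i}$ for all $i$. In this case \eqref{eq:strict} holds by the definition of a pattern. Otherwise all edges at $w$ are satisfied, so $e_i(y^i)_{\ell(u_i)}=y^i_{\ell(w)}$ for all $i$. This label lies in $S_i$ for some $i=i_0$. Any two of the $u_i$ are within distance $2$, and hence $t_{u_i}\ge t_{u_{i_0}}/(1+\gamma)$ for all $i$. Therefore
\[
\sum_iq_i(S_i)\ \ge\ 1-t_{u_{i_0}}+\frac{t_{u_{i_0}}}{1+\gamma}\sum_ip_{j_i}(S_i)\ >\ 1.
\]

Since $\theta^*\in\Theta$, inequality~\eqref{eq:strict} shows that each constraint has a literal with $q_i(S_i)>\theta^*_{\lambda_i}$. Thus any choice of labels from the nonempty sets $F_{\theta^*}(A_j,q_{(u,j,x)})\subseteq\Omega_j$ is a solution.

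Suppose that $\dist(u)\ge2L$. Then a set not containing $x_{\ell(u)}$ has mass at most $(1+\gamma)^{-L}$ under $q_{(u,j,x)}$, which is below every threshold. So $x_{\ell(u)}$ is available, and we choose it. The variables belonging to such a vertex $u$ cost $\omega(u)\Frac(P)$ in total. There are at most $2\epsilon|E|B^{2L}$ other vertices, and the variables of each cost at most $CB/|E|$.
\end{proof}

\begin{claim}[Soundness]
If the game has value at most $\delta$, then every solution $s$ of $I$ has cost at least $(1-\zeta)(1-|\Lambda|\zeta)\Round(P)$.
\end{claim}
\begin{proof}
For $w\in W$ and an index $j$, let $X_{w,j}$ be the random label $s(u,j,e(y))$, where $e=(u,w)$ is a uniform edge at $w$ and $y\sim p_j^{\otimes r}$. Then
\begin{equation}\label{eq:cost}
\cost(s)=\sum_{w\in W}\omega(w)\sum_j\E\,c_j(X_{w,j}).
\end{equation}
For $(A_j,S)\in\Lambda$, define functions on $\Omega_j^r$ by
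\[
g_{u,j,S}(x)=\mathbf{1}[s(u,j,x)\notin S],
\qquad
G_{w,j,S}(y)=\E_{e=(u,w)}\,g_{u,j,S}(e(y)).
\]
Thus $\E G_{w,j,S}=\Pr[X_{w,j}\notin S]$. Call $w$ \emph{influential} if $\Inf_b^{\le M}(G_{w,j,S})>\kappa$ for some $j$, $S$ and $b$.

We first bound the total weight $\beta$ of the influential vertices. Label each of them with such a coordinate $b$. By convexity, at least a $\kappa/2$ fraction of the edges $e=(u,w)$ at an influential $w$ have $\Inf^{\le M}_{\pi_e(b)}(g_{u,j,S})\ge\kappa/2$. For each $u$, at most $2MN/\kappa$ coordinates have influence at least $\kappa/2$ on one of the functions $g_{u,j,S}$. Label $u$ with a uniformly random one, if there are any, and label all remaining vertices arbitrarily. In expectation this satisfies at least a $\beta\kappa^2/(4MN)$ fraction of the edges. Hence $\beta\le\zeta$.

Now fix a vertex $w$ that is not influential. For $(A,S)\in\Lambda$, put
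\[
\theta_{(A,S)}=\max\{p_j(S)\mid A_j=A,\ \E G_{w,j,S}\ge\zeta\}.
\]
The set on the right is nonempty, because $G_{w,j,S}\equiv1$ for the dummy triple of $(A,S)$.

We claim that $\theta\in\Theta$. If a clause in $\K$ had $\sum_i\theta_{\lambda_i}>1$, then the indices $j_i$ attaining the maxima would form a pattern. Apply Theorem~\ref{thm:mossel} to its coupling $\mu$ and to the functions $G_{w,j_i,S_i}$. We obtain strings $y^1,\dots,y^k$ that satisfy the clause in every coordinate and have $G_{w,j_i,S_i}(y^i)>0$ for all $i$. So there are edges $e_i=(u_i,w)$ with $s(u_i,j_i,e_i(y^i))\notin S_i$ for all $i$. This violates a constraint of $I$, which proves that $\theta\in\Theta$.

By the definition of $\theta$, if $p_j(S)>\theta_{(A_j,S)}$ then $\Pr[X_{w,j}\notin S]<\zeta$. Also $X_{w,j}$ always lies in $\Omega_j$. By a union bound, $X_{w,j}\in F_\theta(A_j,p_j)$ with probability at least $1-|\Lambda|\zeta>0$. It follows that
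\[
\sum_j\E\,c_j(X_{w,j})\ \ge\ (1-|\Lambda|\zeta)\sum_j\min_{a\in F_\theta(A_j,p_j)}c_j(a)\ \ge\ (1-|\Lambda|\zeta)\Round(P).
\]
These vertices $w$ have total weight at least $1-\zeta$, so the claim follows from~\eqref{eq:cost}.
\end{proof}

Theorem~\ref{thm:clausal} follows from Lemma~\ref{lem:normal} and Theorems~\ref{thm:algo} and~\ref{thm:hard}.

\section{Application: The dual discriminator and permutation constraints}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:dd}}

Let $\Gamma$ be preserved by the dual discriminator $d$. We use the known description of the binary relations preserved by $d$.

\begin{lemma}[\cite{CCJ94}; see also \cite{DHL25}]\label{lem:fans}
A binary relation preserved by $d$ is a product $A\times A'$, a partial permutation, or a relation $(\{a\}\times A')\cup(A\times\{a'\})$ with $a\in A$, $a'\in A'$ and $|A|,|A'|\ge2$.
\end{lemma}

Relations of the last kind are clauses. By Theorem~\ref{thm:nu}, $\Gamma$ is therefore clausal, and we only have to evaluate $\tau(\Gamma)$.

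Every clause in $\K$ has two literals, since $d$ is ternary. Moreover, every $(A,S)\in\Lambda$ has $|S|=1$. To see this, suppose that $a,a'\in S$ are distinct, and take $b\in A\setminus S$. Let $e$ satisfy, and $e'$ falsify, the other literal of a clause containing $(A,S)$. Then $d$ maps the satisfying pairs $(b,e),(a,e'),(a',e')$ to the falsifying pair $(b,e')$, a contradiction.

We thus write literals as $(A,a)$. Two literals, possibly equal, are \emph{adjacent} if they form a clause in $\K$. The literals $(A,a)$ and $(A,b)$ \emph{conflict} if $a\ne b$. Existentially quantifying a variable shared by two clauses gives the resolution rule:
\begin{equation}\label{eq:resolution}
\text{if }(\lambda,\mu),(\mu',\lambda')\in\K\text{ and }\mu,\mu'\text{ conflict, then }(\lambda,\lambda')\in\K.
\end{equation}
Write $\chi=\chi(\Gamma)$ and $\rho=2-2/\chi$. An independent set is understood to contain no vertex with a loop.

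\begin{lemma}\label{lem:upper}
$\tau(\Gamma)\le\rho$.
\end{lemma}
\begin{proof}
By the definition of $\chi$, there is a random independent set of $T_\Gamma$ containing each vertex with probability exactly $1/\chi$. If $\chi=\infty$, this is the empty set. Map each literal $(A,a)$ to a pair $(a,b)$ with a fixed $b\in A\setminus\{a\}$. Restricting a clause to two-element lists shows that this map preserves adjacency. Taking preimages, we obtain a random independent set $J\subseteq\Lambda$ containing each literal with probability $1/\chi$.

Let $J^-$ be the set of literals adjacent to a member of $J$. Let $J^+$ consist of $J$ and all literals that conflict with a member of $J^-$. By~\eqref{eq:resolution}, every literal adjacent to a member of $J^+$ belongs to $J^-$. The sets $J^+$ and $J^-$ are disjoint. Indeed, $J\cap J^-=\varnothing$ by independence, and two conflicting members of $J^-$ would, by~\eqref{eq:resolution}, give a clause with both literals in $J$.

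Choose $z$ uniformly from $(0,1/2)$, independently of $J$, and set
\[
\theta_\lambda=\begin{cases}
z&\text{if }\lambda\in J^-,\\
1-z&\text{if }\lambda\in J^+,\\
1/2&\text{otherwise.}
\end{cases}
\]
The thresholds of two adjacent literals sum to at most $1$, because if one is in $J^+$ then the other is in $J^-$. Hence $\theta\in\Theta$. The thresholds of two conflicting literals sum to at least $1$, because if one is in $J^-$ then the other is in $J^+$. So for $p\in\Delta(A)$, at most one literal $(A,a)$ has $p(a)>\theta_{(A,a)}$. If there is one, we say that $a$ is forced, and $F_\theta(A,p)=\{a\}$. If there is none, $F_\theta(A,p)=\supp p$.

We always have $\theta_\lambda\ge z$, and $\theta_\lambda=1-z$ when $\lambda\in J$. Thus, for $t\in[0,1]$,
\[
\Pr[\theta_\lambda<t]\le\Bigl(1-\frac1\chi\Bigr)\min\{1,2t\}+\frac1\chi\max\{0,2t-1\}\le\rho t.
\]
The last inequality is an equality for $t\le1/2$. On $[1/2,1]$ both sides are affine, and at $t=1$ it reads $1\le\rho$.

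For a triple $(A,p,c)$, let $c_0$ be the least cost of a label in $\supp p$. Then
\[
\E\min_{a\in F_\theta(A,p)}c(a)
=c_0+\sum_{a\in\supp p}\Pr[a\text{ is forced}]\,(c(a)-c_0)
\le c_0+\rho\bigl(\langle c,p\rangle-c_0\bigr)
\le\rho\langle c,p\rangle.
\]
Summing over the triples of a profile $P$ gives $\Round(P)\le\rho\cdot\Frac(P)$.
\end{proof}

\begin{lemma}\label{lem:lower}
$\tau(\Gamma)\ge\rho$.
\end{lemma}
\begin{proof}
We may assume $\chi>2$. There are nonnegative rational weights $w(a,b)$ on the vertices of $T_\Gamma$, summing to $1$, such that every independent set has weight at most $1/\chi$. For finite $\chi$ this is LP duality. For $\chi=\infty$, put all the weight on a vertex with a loop.

Fix a small rational $\eta>0$. Let $P$ contain, for each vertex $(a,b)$, the triple $(\{a,b\},p,c)$ with $p(a)=1/2+\eta$, $c(a)=w(a,b)$ and $c(b)=0$. Then $\Frac(P)=1/2+\eta$. For any $\theta\in\Theta$, the vertices $(a,b)$ for which $b$ remains available form an independent set. Indeed, an edge among them would be a clause whose two thresholds are at least $1/2+\eta$. Hence $\Round(P)\ge1-1/\chi$. Now let $\eta\to0$.
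\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dd}]
The two lemmas give $\tau(\Gamma)=2-2/\chi(\Gamma)$, so the algorithm and the hardness result follow from Theorem~\ref{thm:clausal}.

It remains to realize all rational ratios. Vertex cover gives the ratio $2$. For a loopless graph $H$, take $D=V(H)\times\{0,1\}$. Let $\Gamma_H$ contain, for each edge $hh'$, the clause $x=(h,1)\vee y=(h',1)$ on the lists $\{h\}\times\{0,1\}$ and $\{h'\}\times\{0,1\}$. This language is preserved by $d$.

Consider a pp-definition over $\Gamma_H$ of a clause with two literals. Merge equal variables, and repeatedly eliminate variables whose list is a singleton, updating the lists of their neighbors. Each remaining quantified variable that occurs in a binary constraint can be set to its label $(h,1)$, which satisfies all its constraints. So the defined clause is one of the clauses of $\Gamma_H$. Thus $T_{\Gamma_H}$ is $H$ together with isolated vertices. Every rational number that is at least $2$ is the fractional chromatic number of a Kneser graph, so all rational ratios in $[1,2)$ occur.
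\end{proof}

\begin{remark}
The ratio $2$ can be reached without linear programming, in time polynomial in both the instance size and $|D|$. Given a normal instance, create a Boolean variable $z_{v,a}$ of weight $c_v(a)-\min c_v$ for each $a\in A_v$. Impose $\neg z_{v,a}\vee\neg z_{v,b}$ for $a\ne b$, and $z_{u,a}\vee z_{v,b}$ for each constraint $u=a\vee v=b$. If no $z_{v,a}$ is true, then $v$ can take its cheapest label. Up to the additive term $\sum_v\min c_v$, the problem is thus equivalent to an instance of weighted Min-Ones 2-SAT, to which the $2$-approximation of Gusfield and Pitt~\cite{GP92} applies.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:perm}}

In case (a), the transformation of Lemma~\ref{lem:normal} leaves no clauses, and each variable takes its cheapest label. Case (c) is the necessary condition proved in~\cite{DHL25}.

In case (b), $\Gamma$ is preserved by $d$. This was shown in~\cite{DHL25}, and it can also be seen directly. Every polymorphism commutes with all permutations of $D$, so the NU polymorphism restricts to a self-dual Boolean function on any pair of labels. By Post's classification~\cite{Pos41}, a self-dual NU function generates the Boolean majority. Hence some ternary polymorphism is a majority on one pair of labels, and by symmetry on every pair. By symmetry and conservativity, it returns the same coordinate on all triples of distinct labels. Reordering its arguments gives $d$.

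Some relation of $\Gamma$ is not a conjunction of unary and permutation constraints. By Theorem~\ref{thm:nu} and Lemma~\ref{lem:fans}, one of its binary projections is a clause. So $T_\Gamma$ has an edge, say between $(a,b)$ and $(a',b')$. Composing its relation with a permutation that sends $(a',b')$ to $(a,b)$ gives a loop at $(a,b)$. Thus $\chi(\Gamma)=\infty$, and Theorem~\ref{thm:dd} gives both assertions of (b). \qed

\section{A majority language with an exponential ratio}\label{sec:majority}

We prove Theorem~\ref{thm:majority} by nesting vertex cover problems. Let $D=\{0,1,\dots,q\}$ with $q\ge1$. Let $\Gamma$ consist of the unary relations together with
\[
E_i=\{(x,y)\mid\min(x,i)=\min(y,i)\}\quad(0\le i\le q),
\qquad
R_i=E_{i-1}\setminus\{(i-1,i-1)\}\quad(1\le i\le q).
\]

\begin{claim}
$\Gamma$ is preserved by the majority operation $f$ that returns the maximum on triples of distinct labels.
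\end{claim}
\begin{proof}
The operation $f$ is conservative. It commutes with $x\mapsto\min(x,i)$, since the only repetition that this map can create is a repetition of the largest value. So $f$ preserves $E_i$.

Now let $(x_t,y_t)\in R_i$ for $t=1,2,3$, and suppose that $f(x)=f(y)=i-1$. The label $i-1$ cannot be repeated in both $x$ and $y$, as some pair would then be $(i-1,i-1)$. So we may assume that $x$ has distinct entries, with maximum $x_t=i-1$. Then $y$ agrees with $x$ in the other two positions, and $y_t\ge i$. Hence $f(y)=y_t\ge i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majority}]
For the algorithm, solve the basic LP. It has a distribution on the allowed tuples of each constraint, and these have common marginals $p_v$. Put $P_v(i)=p_v(\{i,\dots,q\})$. Let $s(v)$ be the largest $i\in D$ such that $P_v(j)\ge P_v(j-1)/2$ for all $1\le j\le i$.

If $s(v)=i$, then $P_v(i)\ge2^{-i}$, and when $i<q$ we also have $p_v(i)>P_v(i)/2$. In either case $p_v(s(v))\ge2^{-q}$. So $s$ satisfies the unary constraints and costs at most $2^q$ times the LP value. A constraint $E_i(u,v)$ gives $P_u(j)=P_v(j)$ for all $j\le i$, and is therefore satisfied by $s$. A constraint $R_i(u,v)$ gives these equalities for $j\le i-1$, and also $P_u(i)+P_v(i)\ge P_u(i-1)$. This excludes $s(u)=s(v)=i-1$, so the constraint is satisfied.

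For hardness, let $G$ be a graph whose minimum vertex cover has size $\vc(G)$. Create a variable for each word in $V(G)^q$, with cost $1$ for the label $q$ and cost $0$ for the other labels. Apply $E_i$ to any two words with the same first $i$ letters. Apply $R_i$ to any two words that have the same first $i-1$ letters and adjacent $i$th letters. We claim that the optimum is $\vc(G)^q$.

Given a minimum vertex cover, label each word by the length of its longest prefix whose letters all lie in the cover. This is a solution of cost $\vc(G)^q$. Conversely, fix any solution. Call a prefix of length $i$ \emph{live} if the words extending it have labels at least $i$. By $E_i$, this holds either for all of those words or for none. The empty prefix is live. By $R_i$, the letters that extend a live prefix of length $i-1$ to a live prefix form a vertex cover. So at least $\vc(G)^q$ words have the label $q$.

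Assuming UGC, it is NP-hard to approximate $\vc(G)$ within any constant less than $2$~\cite{KR08}. The same therefore holds for $\MinCostCSP(\Gamma)$ and any constant less than $2^q=2^{|D|-1}$.
\end{proof}

\end{document}
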